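\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage[title]{appendix}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\re}{Re}

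\begin{document}
\title{The Rank Threshold of\\ Multi-Reference Factor Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Principal component analysis becomes difficult when every observation carries an unknown shift and the noise is too strong for alignment. We study the basic model of this situation: estimating the rank-$r$ covariance of a complex Gaussian signal of length $L$ from cyclically shifted samples with noise variance $\sigma^2$. The power spectrum and trispectrum were known to suffice for $r<\sqrt L$, under a technical condition, and to fail for $r=L$. We settle all ranks. For every $L\ge3$, these statistics determine a generic covariance up to a shift if and only if $r\le L-\sqrt{L/2}$. The sample complexity at high noise is of order $\sigma^8$ up to this threshold and of order $\sigma^{12}$ beyond it. For Gaussian factor loadings, we also give a polynomial-time algorithm that uses $\operatorname{poly}(L)\,\sigma^8$ samples, is not told the rank, and succeeds for all $r\le L-L^{1/2+\delta}$, where $\delta>0$ is any fixed number.
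\end{abstract}

\section{Introduction}
Many datasets in imaging and signal processing vary in two ways at once. The objects differ from one another, and each object is recorded in an unknown pose. The first kind of variability is the one of interest. When the noise is strong, the poses cannot be estimated, and so they cannot be removed before the data are analyzed.

Aizenbud, Landa and Shkolnisky~\cite{ALS} introduced \emph{multi-reference factor analysis} (MRFA) as a model for this problem. One observes $N$ independent copies of
\begin{equation}\label{model}
y=\mathcal R_s\{x\}+\eta,\qquad x=\sum_{i=1}^r a_i\theta_i\in\CC^L .
\end{equation}
Here $\mathcal R_s$ is the cyclic shift by a uniform $s\in\ZZ_L$, the unknown vectors $\theta_i$ are orthonormal, $a_i\sim\mathcal{CN}(0,\lambda_i)$, and $\eta\sim\mathcal{CN}(0,\sigma^2I)$ with $\sigma$ known. All random variables are independent. The task is to estimate the covariance $\Sigma=\sum_i\lambda_i\theta_i\theta_i^*$ up to a shift.

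If $x$ is deterministic, \eqref{model} is multi-reference alignment. In that problem the bispectrum determines a generic signal, and the sample complexity is of order $\sigma^6$~\cite{BBMZS,PWBRS}. More generally, the sample complexity at high noise is governed by the lowest order of moments that identifies the parameter~\cite{APS,BBE,BBK,BNR}. The difficulty in a given model is to find this order.

In MRFA the odd moments vanish, so the first candidate is the fourth moment, or \emph{trispectrum}. The paper~\cite{ALS} inverts it for $r=1$ using $O(\sigma^8)$ samples, and leaves general $r$ open. Landa and Shkolnisky~\cite{LS} showed that the power spectrum and trispectrum determine $\Sigma$ up to one unknown phase on each cyclic diagonal in the Fourier domain. They called the recovery of these phases \emph{circulant phase retrieval}, and solved it in polynomial time for $r<\sqrt L$ under a technical condition that they checked numerically. They also proved that these statistics do not suffice at full rank. We know of no results for the ranks in between. The law of $y$ is a mixture of $L$ Gaussians, but results on generic mixtures, which require moments of order higher than four~\cite{TB}, do not apply: the components here are shifts of one another and satisfy a rank constraint.

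This leaves the main question about the model. For which ranks does the trispectrum suffice, and how many samples are needed when it does not? We prove that the threshold is exactly
\[
r\le L-\sqrt{L/2},
\]
and that the sample complexity jumps there from $\sigma^8$ to $\sigma^{12}$. Thus the covariance need not have low rank at all. A kernel of dimension $\sqrt{L/2}$ is enough. We then show that for Gaussian loadings a polynomial-time algorithm attains the rate $\sigma^8$ as soon as the kernel has dimension $L^{1/2+\delta}$. By the first result, the exponent $1/2$ cannot be lowered.

The proof of uniqueness rests on a duality, which turns an ambiguity between two matrices of high rank into an ambiguity between two matrices of low rank. The dual matrices play the part of Connelly's stress matrices in rigidity theory~\cite{Con}. In the borderline case of the converse we use a mod-two degree argument, an idea taken from the same subject~\cite{GHT}. The algorithm first estimates the phases from cubic functions of the covariance. It then maximizes the correlation with this estimate over a convex set, as anchored methods do in ordinary phase retrieval~\cite{BR,GS}.

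Section~\ref{sec:main} states the results and the algorithm. Section~\ref{sec:inv} describes the information carried by each moment. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:sum} discusses what remains open. The theorems are proved in the appendices.

\section{Method description and main results}\label{sec:main}
Throughout, $L\ge3$, indices lie in $\ZZ_L$, and
\[
d=L-r,\qquad n=\lfloor (L-1)/2\rfloor=\lceil L/2\rceil-1 .
\]
The unitary Fourier transform preserves the law of the noise and turns $\mathcal R_s$ into $D^s$, where $D=\diag(\omega^k)$ and $\omega=e^{-2\pi\imath/L}$. From now on $x$, $y$ and $\Sigma$ denote the transformed quantities, so $y=D^sx+\eta$.

For $c\in\CC^L$ and a matrix $X$, define
\[
(c\star X)[j,k]=c_{k-j}\,X[j,k].
\]
Products and inverses of vectors are taken entrywise. Let
\[
\cT=\{c:\ c_0=1,\ |c_m|=1,\ c_{-m}=\ov{c_m}\ \text{ for all } m\}.
\]
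This is a compact group of dimension $n$. It contains the group $\cX$ of the $L$ characters $(\omega^{sm})_m$. The \emph{shifts} $D^s\Sigma D^{-s}$ of $\Sigma$ are the matrices $\chi\star\Sigma$ with $\chi\in\cX$, and we measure error by
\[
\dist(X,\Sigma)=\min_{\chi\in\cX}\|X-\chi\star\Sigma\|_F .
\]
The positive semidefinite matrices of rank $r$ form a connected real-analytic manifold $\cP_r$ of dimension $L^2-d^2$. A property is \emph{generic} if it holds outside a semialgebraic subset of lower dimension.

For $i,j\in\ZZ_L^k$, Wick's formula expresses the moment of order $2k$ as a permanent:
\begin{equation}\label{moments}
M_{2k}(\Sigma)[i,j]=\EE\prod_{t=1}^k (D^sx)[i_t]\,\ov{(D^sx)[j_t]}
=\begin{cases}\per\big(\Sigma[i_t,j_u]\big)_{t,u},&\sum i_t=\sum j_t,\\0,&\text{otherwise.}\end{cases}
\end{equation}
All other moments vanish. Thus $M_2$ is the power spectrum and $M_4$ is the trispectrum. We estimate the entries with $\sum i_t=\sum j_t$ by averaging, over the observations, the Hermite polynomial
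\[
\EE_\xi\prod_{t=1}^k\big(y[i_t]+\imath\,\xi[i_t]\big)\big(\ov{y[j_t]}+\imath\,\ov{\xi[j_t]}\big),\qquad \xi\sim\mathcal{CN}(0,\sigma^2I).
\]
The covariances of $\eta$ and $\xi$ cancel, so the resulting estimate $\wt M_{2k}$ is unbiased. Hence, for $k\le3$,
\begin{equation}\label{variance}
\EE\big|\wt M_{2k}[i,j]-M_{2k}(\Sigma)[i,j]\big|^2=O\big((\sigma^2+\|\Sigma\|)^{2k}/N\big).
\end{equation}

\subsection{The rank threshold and the sample complexity}
Note that $r\le L-\sqrt{L/2}$ is equivalent to $d^2>n$.

\begin{theorem}[Rank threshold]\label{thm:threshold}
Let $1\le r\le L$, and let $\Sigma\in\cP_r$ be generic.
\begin{enumerate}
\item[(a)] If $r\le L-\sqrt{L/2}$, then every covariance of rank at most $r$ with the same $M_2$ and $M_4$ as $\Sigma$ is a shift of $\Sigma$.
\item[(b)] If $r>L-\sqrt{L/2}$, then some $\Sigma'\in\cP_r$ has the same $M_2$ and $M_4$ as $\Sigma$ and is not a shift of $\Sigma$. If $d^2<n$, such matrices exist arbitrarily close to $\Sigma$.
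\end{enumerate}
\end{theorem}
See Appendix~\ref{app:threshold} for the proof. The statistical consequence is as follows.

\begin{theorem}[Sample complexity]\label{thm:samples}
Let $1\le r\le L$, and let $\Sigma\in\cP_r$ be generic. Put $p=4$ if $r\le L-\sqrt{L/2}$, and $p=6$ otherwise. There is a constant $\kappa$, depending on $\Sigma$, such that the following hold for $\sigma^2\ge\kappa$.
\begin{enumerate}
\item[(a)] Let $\wt\Sigma$ minimize $\sum_{2k\le p}\|M_{2k}(X)-\wt M_{2k}\|_F^2$ over covariances $X$ of rank at most $r$. Then
\[
\EE\,\dist(\wt\Sigma,\Sigma)^2\le\kappa\,\sigma^{2p}/N .
\]
\item[(b)] There is $\Sigma'\in\cP_r$, independent of $\sigma$ and at distance $\eps=\dist(\Sigma',\Sigma)>0$, with the following property. If $N\le\sigma^{2p}/(\kappa\eps^2)$, then under one of $\Sigma,\Sigma'$ any given estimator has error at least $\eps/2$ with probability at least $1/3$. Unless $d^2=n$, one can take $\eps$ arbitrarily small.
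\end{enumerate}
\end{theorem}
See Appendix~\ref{app:samples} for the proof. The estimator in (a) solves a non-convex problem. We now construct an efficient one.

\subsection{Estimating the diagonals of $\Sigma$}
Let $u_m[k]=\Sigma[k,k+m]$, so that $u_0$ is the power spectrum. By~\eqref{moments},
\[
t(m,l,k):=M_4[(k,k+m+l),(k+m,k+l)]=u_m[k]\,\ov{u_m[k+l]}+u_l[k]\,\ov{u_l[k+m]}.
\]
In particular,
\begin{equation}\label{march}
\begin{aligned}
|u_m[k]|^2&=t(m,0,k)-u_0[k]\,u_0[k+m],\\
u_1[k]\,\ov{u_1[k+1]}&=t(1,1,k)/2,\\
u_m[k]\,\ov{u_m[k+1]}&=t(m,1,k)-u_1[k]\,\ov{u_1[k+m]}.
\end{aligned}
\end{equation}
Suppose that $\Sigma$ has no zero entry. The first line gives all magnitudes. The other two give the differences between consecutive phases, first in $u_1$ and then in $u_m$ for $2\le m\le L/2$. We start each diagonal at phase zero and add up these differences, which is frequency marching~\cite{BBMZS,ALS}. If $L$ is even, we then rotate the diagonal $m=L/2$ so that the product of its entries $0$ and $L/2$ is positive, as it is in $\Sigma$. We fill in the other diagonals by Hermitian symmetry and take the Hermitian part.

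With exact moments the result is $c\star\Sigma$ for an unknown $c\in\cT$. We write $\wt X$ for the result obtained from $\wt M_2$ and $\wt M_4$.

\subsection{Estimating the phases of the diagonals}
\subsubsection{A first estimate}
Call a pair $(a,b)$ \emph{proper} if $a$, $b$ and $a+b$ are nonzero. Define
\[
\beta_X(a,b)=\sum_k X[k,k+a]\,X[k+a,k+a+b]\,X[k+a+b,k].
\]
Then $\beta_{c\star\Sigma}(a,b)=c_ac_b\ov{c_{a+b}}\,\beta_\Sigma(a,b)$. For Gaussian loadings $\beta_\Sigma(a,b)$ has positive mean, so $\beta_{\wt X}$ is a noisy bispectrum of the unknown vector $c$. To reduce the noise, set
\begin{equation}\label{zdef}
\alpha_X(a,b)=\frac1{L-3}\sum_{e\notin\{0,-b,-a-b\}}\beta_X(b,e)\,\beta_X(a,b+e)\,\ov{\beta_X(a+b,e)},
\qquad z=\frac{\alpha_{\wt X}}{|\alpha_{\wt X}|}
\end{equation}
on proper pairs, and $z=1$ on the others. We invert the bispectrum $z$ by
\begin{equation}\label{invert}
\begin{gathered}
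\psi_a=\frac1L\sum_b\Arg\Big(z(a+1,b)\,\ov{z(a,b)}\,z(a,1)\,\ov{z(a+b,1)}\Big),\\
g_a=\ov{z(a,1)}\,e^{\imath\psi_a},\qquad
\wt c_a=\zeta^{-a}\prod_{l=0}^{a-1}g_l\quad(0\le a<L),
\end{gathered}
\end{equation}
where $\Arg\in(-\pi,\pi]$ and $\zeta$ is any $L$th root of $\prod_a g_a$. The correction $\psi_a$ prevents the errors from accumulating along the product.

\subsubsection{Refinement by semidefinite programming}
The estimate $\wt c$ has an error that persists as $N\to\infty$. Positivity of $\Sigma$ removes it. For a tolerance $\nu>0$, we solve
\begin{equation}\label{sdp}
\max_{q\in\CC^L}\ \re\sum_m\wt c_mq_m
\quad\text{subject to}\quad q_0=1,\ \ q_{-m}=\ov{q_m},\ \ |q_m|\le1,\ \ q\star\wt X\succeq-\nu I .
\end{equation}

\begin{algorithm}[H]
\caption{MRFA with unknown rank}\label{alg}
\begin{algorithmic}[1]
\Statex \textbf{Input:} Fourier-domain observations $y_1,\dots,y_N$, the variance $\sigma^2$, an accuracy $\eps$.
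\State Compute $\wt M_2$ and $\wt M_4$, and form $\wt X$ by~\eqref{march}.
\State Compute $\wt c$ by~\eqref{zdef} and~\eqref{invert}.
\State With $\nu=\eps L^{-10}$, find a feasible point $q$ of~\eqref{sdp} whose value is within $\nu$ of the maximum.
\State \Return $\wt\Sigma=q\star\wt X$ (or $0$ if a step fails).
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Recovery in polynomial time]\label{thm:alg}
There is an absolute constant $A$ with the following property. Fix $0<\delta<1/2$, and let $1\le r\le L-L^{1/2+\delta}$. Let $\Sigma=WW^*/L$, where $W\in\CC^{L\times r}$ has independent $\mathcal{CN}(0,1)$ entries. If $\sigma\ge1$, $0<\eps<1$ and
\[
N\ge L^A\sigma^8/\eps^2,
\]
then with probability $1-O_\delta(1/L)$ over $W$ and the observations, Algorithm~\ref{alg} returns $\wt\Sigma$ with $\dist(\wt\Sigma,\Sigma)\le\eps$, in time polynomial in $L$, $N$ and $\log(1/\eps)$.
\end{theorem}
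See Appendix~\ref{app:alg} for the proof. The law of $W$ is unitarily invariant, so the assumption is the same in the original domain.

\section{Invariant statistics and circulant phase retrieval}\label{sec:inv}
The next lemma describes what the fourth and sixth moments determine. Part (a) is due to Landa and Shkolnisky~\cite{LS}.

\begin{lemma}\label{lem:moments}
Let $\Sigma,\Sigma'$ be covariances, and suppose that $\Sigma$ has no zero entry.
\begin{enumerate}
\item[(a)] They have the same $M_2$ and $M_4$ if and only if $\Sigma'=c\star\Sigma$ with $c\in\cT$.
\item[(b)] They have the same $M_2$, $M_4$ and $M_6$ if and only if $\Sigma'$ is a shift of $\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The action of $c\in\cT$ fixes $u_0$ and every $t(m,l,k)$. Conversely, \eqref{march} determines each diagonal up to a phase, and these phases lie in $\cT$ because both matrices are Hermitian.

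(b) Shifts preserve all moments. Conversely, write $\Sigma'=c\star\Sigma$. We have
\[
M_6[(0,0,0),(a,b,-a-b)]=6\,\Sigma[0,a]\,\Sigma[0,b]\,\Sigma[0,-a-b].
\]
Hence $c_ac_b=c_{a+b}$ for all $a,b$, and $c$ is a character.
\end{proof}

The trispectrum therefore leaves $n$ free phases, while the rank constraint imposes $d^2$ equations on them. This count suggests the threshold $d^2>n$, but it does not prove it. The equations are highly structured: for example, the $L$ characters solve them for every $\Sigma$. Theorem~\ref{thm:threshold} says that, generically, a single surplus equation excludes every other solution.

\section{Examples}\label{sec:ex}
The table compares the known and the exact ranges of ranks at three of the signal lengths used in~\cite{ALS}.
\begin{center}
\begin{tabular}{l|ccc}
$L$&16&64&256\\\hline
Largest $r$ with $r<\sqrt L$~\cite{LS}&3&7&15\\
Largest $r$ with sample complexity $\sigma^8$ (Theorem~\ref{thm:samples})&13&58&244
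\end{tabular}
\end{center}
The smallest case with $d^2=n$ is $L=3$, $r=2$, and it can be solved by hand. Let $c=(1,\zeta,\ov\zeta)$ and $w=\Sigma[0,1]\Sigma[1,2]\Sigma[2,0]$. The principal minors of $c\star\Sigma$ of sizes one and two do not depend on $\zeta$, and $\det(c\star\Sigma)=2\re\big((\zeta^3-1)w\big)$. The roots of $\zeta^3=1$ give the three shifts. If $w$ is not real, the roots of $\zeta^3=\ov w/w$ give three further covariances of rank two with the same power spectrum and trispectrum.

\section{Summary and discussion}\label{sec:sum}
We have determined the exponent of $\sigma$ in the sample complexity of MRFA for generic covariances of every rank, and have given an efficient algorithm for nearly the whole range in which this exponent is $8$. The upper bounds use only shift-invariant statistics, so they hold for any distribution of the shifts.

Three questions remain. First, we have not determined the optimal dependence of $N$ on $L$ and $r$. Our proof gives $A=64$ through a crude analysis of frequency marching. Second, Theorem~\ref{thm:alg} concerns Gaussian loadings, and we do not know whether every generic covariance of comparable rank can be recovered efficiently. Third, our results concern the complex model of~\cite{ALS}. Real signals and other groups require further arguments.

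\begin{appendices}
\section{Proof of Theorem~\ref{thm:threshold}}\label{app:threshold}
\subsection{Supporting lemmas}
For part (a) we work with arbitrary complex matrices and complex dimensions. Let $\cM_b$ be the smooth irreducible variety of $L\times L$ matrices of rank exactly $b$. Its dimension is $\mu_b=L^2-(L-b)^2$. If $Z\in\cM_b$ has column space $U$ and row space $V$, its tangent space is
\[
T_Z=U\otimes\CC^L+\CC^L\otimes V,\qquad\text{and}\qquad
\CC^{L\times L}/T_Z=(\CC^L/U)\otimes(\CC^L/V).
\]
Orthogonality refers to the bilinear form $\sum_{j,k}X[j,k]Y[j,k]$, for which $X\mapsto c\star X$ is self-adjoint. We have
\begin{equation}\label{dual}
X\perp T_Z\iff X^TZ=0\ \text{and}\ XZ^T=0\iff Z\perp T_X .
\end{equation}
Call a subspace of $\CC^L$ \emph{spread} if each of its nonzero vectors has more than $\lceil L/2\rceil$ nonzero entries. A generic subspace of dimension at most $\lfloor L/2\rfloor$ is spread. Call a matrix spread if its row and column spaces are.

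In this subsection, $c\in\CC^L$ is a fixed vector without zero entries such that $c_{m+1}/c_m$ is not constant.

\begin{lemma}\label{lem:rect}
If the matrix $(c_{k-j})_{j\in J,\,k\in S}$ has rank one and $|S|>L/2$, then $L-|J|\ge|S|/2$.
\end{lemma}
\begin{proof}
Write $c_{k-j}=f_jg_k$ on $J\times S$. As $|S|>L/2$, there is $l$ with $l,l+1\in S$. Whenever $j,j+1\in J$, we have $f_jg_l=c_{l-j}=f_{j+1}g_{l+1}$.

Suppose that $2|J|+|S|>2L$. Then for every $m$ the sets $J$, $J-1$ and $S-m-1$ have a common element $j$. With $k=j+m+1$,
\[
\frac{c_{m+1}}{c_m}=\frac{f_jg_k}{f_{j+1}g_k}=\frac{g_{l+1}}{g_l}.
\]
This contradicts the assumption on $c$.
\end{proof}

\begin{lemma}\label{lem:tangent}
Let $Z=c\star Z'$, where $Z,Z'\in\cM_b$, $b\ge1$, and $Z$ is spread. Let $S$ index the nonzero columns of $Z$. Then $c\star T_{Z'}$ contains $\lceil|S|/2\rceil$ matrices that vanish outside the columns in $S$ and are linearly independent modulo $T_Z$.
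\end{lemma}
\begin{proof}
Let $V,V'\subset\CC^S$ be the row spaces of $Z,Z'$, and let $U$ be the column space of $Z$. Put $\Delta_j=\diag(c_{k-j})_k$. Then $c\star T_{Z'}$ contains $e_j\otimes\Delta_jV'$ for every $j$. Let $J=\{j:\Delta_jV'=V\}$.

For $i,j\in J$, the diagonal matrix $\Delta_i\Delta_j^{-1}$ preserves $V$. So $V$ is the direct sum of its intersections with the eigenspaces of this matrix. These eigenspaces have disjoint supports, whereas the supports of two nonzero vectors in $V$ always meet. Hence $V$ lies in one eigenspace, and $\Delta_i\Delta_j^{-1}$ is constant on $S$. Since $|S|>L/2$, Lemma~\ref{lem:rect} shows that at least $\lceil|S|/2\rceil$ indices lie outside $J$.

Choose exactly that many, and for each choose $w_j\in\Delta_jV'\setminus V$. This is possible because $\dim V'=\dim V$. We have chosen at most $\lceil L/2\rceil$ indices and $U$ is spread, so the corresponding $e_j$ are independent modulo $U$. Therefore the matrices $e_j\otimes w_j$ are independent in $(\CC^L/U)\otimes(\CC^L/V)$.
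\end{proof}

Define a nonempty Zariski open set $\cG\subset\cM_r$, independent of $c$, as follows. If $r\le L/2$, it consists of the spread matrices without zero columns. If $r>L/2$, it consists of the matrices whose left and right kernels are spread.

\begin{prop}\label{prop:codim}
If $d^2>n$ and $r'\le r$, then $\dim\big(\cG\cap(c\star\cM_{r'})\big)<\mu_r-n$.
\end{prop}
\begin{proof}
We repeatedly use the fact that the local dimension of an intersection of smooth varieties is at most the dimension of the intersection of their tangent spaces. Write $\Sigma=c\star\Sigma'$ for a point of the set in question.

\emph{Case $r\le L/2$.} If $r'<r$, then $\mu_{r'}\le\mu_r-2d-1<\mu_r-n$. If $r'=r$, Lemma~\ref{lem:tangent} with $S=\ZZ_L$ gives $\dim(T_\Sigma\cap c\star T_{\Sigma'})\le\mu_r-\lceil L/2\rceil<\mu_r-n$.

\emph{Case $r>L/2$.} Suppose that the set has an irreducible component of dimension at least $\mu_r-n$. At every point of this component,
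\[
\dim(T_\Sigma+c\star T_{\Sigma'})\le\mu_r+\mu_{r'}-(\mu_r-n)\le\mu_r+n .
\]
The orthogonal complement thus has dimension at least $d^2-n\ge1$. Let $\mathcal I$ be the constructible set of pairs $(\Sigma,Z)$ with $\Sigma$ in the component and $0\ne Z\perp T_\Sigma+c\star T_{\Sigma'}$. Then
\begin{equation}\label{lowerdim}
\dim\mathcal I\ge(\mu_r-n)+(d^2-n)=L^2-2n>L^2-L .
\end{equation}

We now bound $\dim\mathcal I$ by projecting to $Z$. Put $Z'=c\star Z$, so that $Z'\perp T_{\Sigma'}$. By~\eqref{dual}, the columns and rows of $Z$ lie in the kernels of $\Sigma^T$ and $\Sigma$. Hence $Z$ is spread, and its rank $b$ satisfies $1\le b\le d<L/2$. Again by~\eqref{dual},
\begin{equation}\label{fibre}
\Sigma\perp T_Z+c^{-1}\star T_{Z'} .
\end{equation}
Split $\mathcal I$ into finitely many pieces according to $b$, the rank $b'$ of $Z'$, and the set $S$ of nonzero columns of $Z$.

On a piece with $b'\ne b$, the matrix $Z$ ranges over a set of dimension at most $\min(\mu_b,\mu_{b'})$. By~\eqref{fibre}, the fibres have dimension at most $L^2-\max(\mu_b,\mu_{b'})$. Since $|\mu_b-\mu_{b'}|\ge2(L-b)-1\ge L$, the piece has dimension at most $L^2-L$.

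On a piece with $b'=b$, apply Lemma~\ref{lem:tangent} with $c^{-1}$ in place of $c$. By~\eqref{fibre}, the fibres have dimension at most $L^2-\mu_b-|S|/2$. Both $Z$ and $Z'$ lie in the smooth variety of rank-$b$ matrices that vanish outside the columns in $S$. This variety has dimension $\mu_b-b(L-|S|)$, and its tangent vectors are those of $\cM_b$ that vanish outside these columns. By the same lemma, $Z$ ranges over a set of dimension at most $\mu_b-b(L-|S|)-|S|/2$. The piece therefore has dimension at most
\[
L^2-b(L-|S|)-|S|\le L^2-L .
\]
These bounds contradict~\eqref{lowerdim}.
\end{proof}

\subsection{Proof of part (a)}
The variety $\cT_\CC=\{c:\ c_0=1,\ c_mc_{-m}=1\}$ has dimension $n$ and contains $\cT$. Its elements with constant $c_{m+1}/c_m$ are exactly the characters. By Proposition~\ref{prop:codim}, the constructible set
\[
\{(c,\Sigma)\in(\cT_\CC\setminus\cX)\times\cG:\ \rank(c^{-1}\star\Sigma)\le r\}
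\]
has dimension less than $\mu_r$. Hence some polynomial $f$, not identically zero on $\cM_r$, vanishes on its projection to $\cM_r$, on $\cM_r\setminus\cG$, and on all matrices with a zero entry.

The function $W\mapsto f(WW^*)$ on $\CC^{L\times r}$ is not identically zero, because $W$ and $\ov W$ can be treated as independent variables. So $f\ne0$ generically on $\cP_r$. At such a point, Lemma~\ref{lem:moments}(a) gives the claim.\qed

\subsection{Proof of part (b)}
Dimensions are now real. We use standard facts about semialgebraic dimension~\cite{BCR}. A generic $\Sigma$ has no zero entry, and then $c\star\Sigma$ is a shift of $\Sigma$ only if $c\in\cX$.

\emph{Case $d^2<n$.} Let $\cU$ be the semialgebraic set of those $\Sigma\in\cP_r$ for which the identity of $\cT$ is isolated in $\{c\in\cT:c\star\Sigma\in\cP_r\}$. The map $(c,\Sigma)\mapsto c\star\Sigma$ has discrete fibres on $\cT\times\cU$, and its values are Hermitian. Thus $n+\dim\cU\le L^2$, and $\dim\cU<L^2-d^2$. By Lemma~\ref{lem:moments}(a), this proves both assertions.

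\emph{Case $d^2=n$.} The group $\cX$ acts freely on $\cT\times\cP_r$ by $(c,\Sigma)\mapsto(c\chi^{-1},\chi\star\Sigma)$. The quotient is a manifold of dimension $L^2$, and $\Phi(c,\Sigma)=c\star\Sigma$ maps it smoothly to the Hermitian matrices. Let
\[
\mathcal B=\{c\star X:\ c\in\cT,\ X\succeq0,\ \rank X<r\}.
\]
This set is closed and semialgebraic. Its dimension is at most $n+L^2-(d+1)^2\le L^2-3$, so its complement is connected. Over this complement $\Phi$ is proper. Indeed, if $c^{(i)}\star\Sigma_i$ converges to a point outside $\mathcal B$, then along a subsequence $c^{(i)}$ converges, and $\Sigma_i$ converges to a covariance whose rank must be $r$.

Consequently, the number of preimages has the same parity at all regular values outside $\mathcal B$. The matrix $-I$ lies outside $\mathcal B$ and has no preimage, so the parity is even.

Now let $\cU$ be the set of those $\Sigma\in\cP_r$ for which $c\in\cT$ and $c\star\Sigma\in\cP_r$ imply $c\in\cX$. Every point of $\cT\star\cU$ has exactly one preimage in the quotient. If $\dim\cU=L^2-d^2$, then $\cT\star\cU$ has dimension $L^2$, and so has interior points. By Sard's theorem it contains a regular value outside $\mathcal B$, contradicting the parity. Hence a generic $\Sigma$ lies outside $\cU$.\qed

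\section{Proof of Theorem~\ref{thm:samples}}\label{app:samples}
\emph{Part (a).} Let $\Psi=(M_2,\dots,M_p)$, defined on covariances of rank at most $r$. By Theorem~\ref{thm:threshold}(a) or Lemma~\ref{lem:moments}(b), the fibre of $\Psi$ through a generic $\Sigma$ consists of its shifts. The differential of $\Psi$ on $\cP_r$ attains its maximal rank generically. It is injective there, since otherwise the constant rank theorem would give a curve in the fibre.

It follows that $\dist(X,\Sigma)/\|\Psi(X)-\Psi(\Sigma)\|$ is bounded near the shifts of $\Sigma$. It is bounded on compact sets away from them by continuity. It is bounded for large $X$ because $\|X\|_F\le\tr X=\tr M_2(X)$. By the definition of $\wt\Sigma$, we have $\|\Psi(\wt\Sigma)-\Psi(\Sigma)\|\le2\|\wt\Psi-\Psi(\Sigma)\|$, where $\wt\Psi=(\wt M_2,\dots,\wt M_p)$. Now apply~\eqref{variance}.

\emph{Part (b).} If $p=6$, take $\Sigma'$ from Theorem~\ref{thm:threshold}(b). If $p=4$, conjugate $\Sigma$ by $\diag(e^{\imath t},1,\dots,1)$ with a small $t\ne0$. In both cases the moments of order less than $p$ agree, and so the two matrices have the same trace $\tau$. After a shift, $\|\Sigma-\Sigma'\|_F=\eps$.

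We use the moment expansion of the $\chi^2$ divergence, as in~\cite{BNR,APS}. Let $w=D^sx$, and let $w'$ be an independent vector defined in the same way from $\Sigma'$. The density of $y$ relative to pure noise is
\[
\ell(y)=\EE_w\exp\big((2\re w^*y-\|w\|^2)/\sigma^2\big)\ge e^{-\tau/\sigma^2},
\]
by Jensen's inequality. Define $\ell'$ likewise, and let $\EE_0$ denote expectation under pure noise. Gaussian integration and circular symmetry give
\[
\EE_0\,\ell\ell'=\EE\exp(2\re w^*w'/\sigma^2)=\sum_{k\ge0}\frac{\langle M_{2k}(\Sigma),M_{2k}(\Sigma')\rangle}{(k!)^2\sigma^{4k}} .
\]
By~\eqref{moments}, $M_{2k}(\Sigma)/k!$ is obtained from $\Sigma^{\otimes k}$ by averaging over permutations and setting some entries to zero. Both operations contract the Frobenius norm, and $\|\Sigma^{\otimes k}-\Sigma'^{\otimes k}\|_F\le k\tau^{k-1}\eps$. For $\sigma^2\ge2\tau$ the series converge, and
\[
\chi^2=\EE_0\frac{(\ell-\ell')^2}{\ell}\le e^{1/2}\eps^2\sum_{k\ge p/2}\frac{k^2\tau^{2k-2}}{\sigma^{4k}}=O_\tau(\eps^2/\sigma^{2p}).
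\]
By Pinsker's inequality, the total variation distance between the laws of the $N$ observations is at most $(N\chi^2/2)^{1/2}$. This is at most $1/3$ if $\kappa$ is large enough. No matrix is at distance less than $\eps/2$ from both $\Sigma$ and $\Sigma'$, so the two error probabilities sum to at least $2/3$.\qed

\section{Proof of Theorem~\ref{thm:alg}}\label{app:alg}
\subsection{Preliminary results}
We assume that $d\ge L^{1/2+\delta}$ and that $L$ is large in terms of $\delta$. An event holds \emph{with overwhelming probability} if it fails with probability $O(L^{-t})$ for every fixed $t$. As is customary in random matrix theory, $X\prec Y$ means that for each fixed $\epsilon>0$ we have $|X|\le L^\epsilon Y$ with overwhelming probability, uniformly in $r$ and in all deterministic parameters. We also write $X=O_\prec(Y)$. The operator and nuclear norms are $\|\cdot\|$ and $\|\cdot\|_*$. By hypercontractivity~\cite{Jan}, a polynomial $f$ of bounded degree in Gaussian variables satisfies $f\prec(\EE|f|^2)^{1/2}$.

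By unitary invariance we can write
\[
\Sigma=VGG^*V^*,\qquad U=[\,V\ \ K\,],\qquad Q=VV^*,\qquad P=KK^*=I-Q,
\]
where $U$ is Haar distributed on $SU(L)$, $K$ has $d$ columns, and $G\in\CC^{r\times L}$ is independent of $U$ with independent $\mathcal{CN}(0,1/L)$ entries. With overwhelming probability $\|G\|\le3$. If $r=o(L)$, then also $Q\preceq2\Sigma$ with overwhelming probability.

The entry $P_{jj}$ has the $\mathrm{Beta}(d,r)$ law. Given $P_{jj}$, the rest of row $j$ of $P$ is uniform on the sphere of squared radius $P_{jj}Q_{jj}$. Together with hypercontractivity, this gives, for $j\ne k$,
\begin{equation}\label{entries}
\Sigma_{jj}\prec\frac rL,\qquad|\Sigma_{jk}|^2\prec\frac r{L^2},\qquad P_{jj}\prec\frac dL,\qquad|P_{jk}|^2\prec\frac{\min(r,d)}{L^2}.
\end{equation}

In the Frobenius metric, the law of $(U,G)$ satisfies the Bakry--\'Emery curvature condition with curvature $L/2$. We use two consequences. First, if an event $E$ has probability at least $1/2$, then
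\begin{equation}\label{enlarge}
\Pr\{(U,G)\text{ is at distance more than $t$ from }E\}\le2e^{-\kappa_0Lt^2},
\end{equation}
with an absolute constant $\kappa_0>0$~\cite{Led}. Second, the moment inequality of Huang and Tropp~\cite{HT} gives, for Hermitian-valued polynomial functions $F$ and integers $t\ge2$,
\[
\EE\tr(F-\EE F)^{2t}\le(4t/L)^t\;\EE\tr\Big(\sum_i(\partial_iF)^2\Big)^t,
\]
where $\partial_i$ runs over an orthonormal basis of the tangent space.

For a matrix function $F$ of size at most $L$, put $v(F)=\sup_{\|x\|=1}\sum_j\|\nabla(Fx)_j\|^2$. Hermitian dilation and Markov's inequality yield
\begin{equation}\label{poincare}
v(F)+v(F^*)\prec v_0\quad\Longrightarrow\quad\|F-\EE F\|\prec\sqrt{v_0/L}.
\end{equation}
Exceptional events do not affect the moments, because in all our applications $v_0\ge L^{-2}$ and $v(F)+v(F^*)$ is bounded by a fixed polynomial in $L$ and $\|G\|$. The implication also holds with derivatives in $G$ only and with $\EE[F\mid U]$ in place of $\EE F$. To see this, apply the inequality for fixed $U$ and then average over $U$.

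A dot denotes the derivative along a unit tangent vector. Uniformly over such vectors, $\|\dot\Sigma\|_F\prec1$, $\|\dot K\|_F\le1$ and $\|\dot P\|_F\le2$. In particular, a term $\sum R_{jk}\dot\Sigma_{jk}$ in a derivative contributes $O_\prec(\|R\|_F)$ to the norm of the gradient.

\subsection{Error bound for $\wt c$}
A \emph{triangle} is a triple of steps $\tau=(a,b,-a-b)$ with $(a,b)$ proper. Put $Y_\tau=(L^2/r)\beta_\Sigma(a,b)$. Two triangles are \emph{opposite} if the steps of one are the negatives of the steps of the other, in some order. Note that $\ov{Y_\tau}=Y_{\tau'}$ for the triangle $\tau'=(a+b,-b,-a)$.

\begin{lemma}\label{lem:wick}
For at most six triangles, $\EE\prod_iY_{\tau_i}=1+O(r/L)$. If no two of them are opposite, the error is $O(1/L)$.
\end{lemma}
\begin{proof}
View each factor $\Sigma_{jk}=L^{-1}\sum_iW_{ji}\ov{W_{ki}}$ as an edge from $j$ to $k$. Wick's formula is a sum over permutations $\pi$ of the edges. A permutation contributes only if each edge ends where its image begins, and each of its cycles gives a factor $r$. There are $O(1)$ permutations.

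Group the triangles into the components linked by $\pi$. The contribution of $\pi$ is a product over these components. Within a component, the base point $k$ of one triangle determines all other base points. So a component with $t$ triangles and $g$ cycles contributes a number between $0$ and
\[
(L^2/r)^t\cdot L^{-3t}\cdot L\cdot r^g=L^{1-t}r^{g-t}.
\]
No step is zero, so every cycle has length at least two.

If $t=1$, the only admissible permutation follows the triangle, and it contributes exactly $1$. If $t\ge3$, then $g-t\le\lfloor t/2\rfloor$, and the contribution is at most $L^{1-\lceil t/2\rceil}\le1/L$. If $t=2$, it is at most $1/L$ unless $g=3$, when it is at most $r/L$. In that case each cycle consists of two edges with opposite steps. These edges lie in different triangles, so the triangles are opposite.
\end{proof}

In particular $\EE|Y_\tau-1|^2=O(r/L)$, and hence
\begin{equation}\label{betaest}
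\beta_\Sigma(a,b)=\frac r{L^2}\Big(1+O_\prec\big(\sqrt{r/L}\big)\Big)\qquad\text{for proper }(a,b).
\end{equation}

\begin{lemma}\label{lem:init}
Uniformly over $c\in\cT$ and Hermitian $\wt X$ with $\|\wt X-c\star\Sigma\|_F\le L^{-10}$, the vector $\wt c$ of~\eqref{invert} satisfies $\min_{\chi\in\cX}\|\wt c-\chi c\|\prec1$.
\end{lemma}
\begin{proof}
Fix a proper pair $(a,b)$. Then $(L^2/r)^3\alpha_\Sigma(a,b)$ is an average of variables $R_e$, each a product of three $Y_\tau$, with triangles
\[
(b,\,e,\,-b-e),\qquad(a,\,b+e,\,-a-b-e),\qquad(a+b+e,\,-e,\,-a-b).
\]
Each triangle has two steps of the form $\pm e+\text{const}$ and one fixed step. The fixed steps are $b$, $a$ and $-a-b$, and no two of them sum to zero. So two of these triangles are opposite for only $O(1)$ values of $e$. For given $e'$, a triangle of $R_e$ is also opposite to a triangle of $\ov{R_{e'}}$ for only $O(1)$ values of $e$.

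By Lemma~\ref{lem:wick}, $\EE R_e$ and $\EE R_e\ov{R_{e'}}$ equal $1+O(1/L)$, apart from a fraction $O(1/L)$ of the indices, where they are $O(1)$. Hence $\EE|(L^2/r)^3\alpha_\Sigma(a,b)-1|^2=O(1/L)$, and hypercontractivity applies.

The definition gives $\alpha_{c\star\Sigma}(a,b)=c_ac_b\ov{c_{a+b}}\,\alpha_\Sigma(a,b)$. When $\|\Sigma\|\le9$, replacing $c\star\Sigma$ by $\wt X$ changes $\alpha$ by $O(L^{-7})$, whereas $(r/L^2)^3\ge L^{-6}$. Thus, for all pairs,
\[
z(a,b)=c_ac_b\ov{c_{a+b}}\,e^{\imath\xi(a,b)},\qquad\max_{a,b}|\xi(a,b)|\prec L^{-1/2},
\]
with $\xi=0$ on pairs that are not proper.

Let $\xi_a$ be the average of $\xi(a,b)$ over $b$, and let $\xi_*$ be the average of $\xi(a,1)$ over $a$. The entries of $c$ cancel inside $\Arg$ in~\eqref{invert}. Once $\max|\xi|<\pi/4$, we therefore have exactly
\[
\psi_a=\xi_{a+1}-\xi_a+\xi(a,1)-\xi_* .
\]
So $g_a=\zeta_0\,c'_{a+1}/c'_a$, where $c'_a=c_ae^{\imath\xi_a}$, $c'_0=1$ and $\zeta_0=\ov{c_1}e^{-\imath\xi_*}$. It follows that $\zeta^L=\zeta_0^L$ and $\wt c_a=(\zeta_0/\zeta)^ac_ae^{\imath\xi_a}$. Take $\chi_a=(\zeta_0/\zeta)^a$.
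\end{proof}

\subsection{Concentration results on the kernel of $\Sigma$}
Let $\cH$ be the set of unit vectors $h\in\CC^L$ with $h_0=0$. Call $h$ \emph{symmetric} if $h_{-m}=\ov{h_m}$ for all $m$. Define
\[
B(h)=K^*(h\star\Sigma)K,\qquad s(h)=\sum_mh_m,\qquad\rho=\frac{rd}{L^2-1},\qquad\varphi=\frac{\sqrt{r\min(r,d)}}L .
\]
Checking the cases $r\le d$ and $r>d$ gives
\begin{equation}\label{scales}
\varphi\ge1/L,\qquad\rho\le2\varphi,\qquad\varphi\le2L^{1/4}\rho .
\end{equation}
Our aim is to show that $B(h)$ can be positive semidefinite only if $s(h)$ is very negative. We do so by comparing its trace with its nuclear norm.

\begin{lemma}\label{lem:trace}
For $h\in\cH$ we have $\EE B(h)=-(\rho\, s(h)/d)I$. Moreover,
\[
\sup_{h\in\cH}|\tr B(h)+\rho\, s(h)|\prec\varphi .
\]
\end{lemma}
\begin{proof}
Let $f_m=\tr B(e_m)=\sum_kP_{k+m,k}\Sigma_{k,k+m}$. Then $\sum_mf_m=\tr P\Sigma=0$. Since $\EE[\Sigma\mid U]=Q$, we have $\EE f_0=L\,\EE P_{00}Q_{00}=rd/(L+1)$. By invariance under permutations of the coordinates, the other $f_m$ have a common mean, which must be $-\rho$. The law of $B(h)$ is invariant under conjugation by $SU(d)$, so its mean is a scalar matrix. This proves the first claim.

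For $m\ne0$,
\[
\dot f_m=\tr\big(\dot P\,(e_m\star\Sigma)\big)+\tr\big((e_m\star P)^*\dot\Sigma\big).
\]
Here $\rank\dot P\le2\min(r,d)$ and $\rank\dot\Sigma\le2r$. The operator norm of $e_m\star X$ is the largest modulus of its entries. So~\eqref{entries} gives $\|\nabla f_m\|\prec\varphi$, and~\eqref{poincare} gives $f_m+\rho\prec\varphi/\sqrt L$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Write $B^\circ(h)=B(h)+(\rho\,s(h)/d)I$ for the centered matrix. It is linear in $h$.

\begin{lemma}\label{lem:split}
Simultaneously for all $h\in\cH$, there is a decomposition
\[
B^\circ(h)=B_1+B_2,\qquad\|B_1\|\prec\sqrt d/L,\qquad\|B_2\|_F\prec L^{-1/2}.
\]
Consequently, $\sup_{\cH}\|B^\circ(h)\|\prec L^{-1/2}$ and $\sup_{\cH}\|B^\circ(h)\|_F\prec d/L$.
\end{lemma}
\begin{proof}
\emph{A fixed $h$.} Let $x$ be a unit vector. The coefficients of $\dot\Sigma$ in the entries of $(h\star\dot\Sigma)x$ have total squared norm $\sum_{j,k}|h_{k-j}|^2|x_k|^2=1$. Hence $v(h\star\Sigma)\prec1$. The adjoint of $h\star\Sigma$ has the same form, and its mean is zero. By~\eqref{poincare}, $\|h\star\Sigma\|\prec L^{-1/2}$.

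In the derivative of $B(h)x$, the coefficients of $\dot\Sigma$ have total squared norm
\[
\sum_{j,k}P_{jj}|h_{k-j}|^2|(Kx)_k|^2\le\max_jP_{jj}\prec d/L .
\]
The terms with $\dot K$ contribute $O(\|h\star\Sigma\|^2)$ for each of the $d$ entries. Thus $v(B(h))\prec d/L$, and likewise for the adjoint. By~\eqref{poincare}, $\|B^\circ(h)\|\prec\sqrt d/L$.

\emph{All flat vectors.} For nonempty $S\subset\ZZ_L\setminus\{0\}$, let $h^S=\mathbf 1_S/\sqrt{|S|}$. Fix $\epsilon>0$. The event
\[
E_S=\big\{\|G\|\le3,\ \ \|h^S\star\Sigma\|\le L^{\epsilon-1/2},\ \ \|B^\circ(h^S)\|\le L^\epsilon\sqrt d/L\big\}
\]
has probability at least $1/2$. There are at most $L^k$ sets of size $k$. By~\eqref{enlarge} and a union bound, the following holds with overwhelming probability: $\|G\|\le3$, and for every $S$ some $(U',G')\in E_S$ lies within distance $t_S=L^\epsilon\sqrt{|S|/L}$ of $(U,G)$.

Then $\|\Sigma-\Sigma'\|_F+\|K-K'\|_F=O(t_S)$. The values of $B^\circ(h^S)$ at the two points differ by
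\[
K^*\big(h^S\star(\Sigma-\Sigma')\big)K+(K-K')^*(h^S\star\Sigma')K+K'^*(h^S\star\Sigma')(K-K').
\]
This difference has Frobenius norm $O(t_S)\big(|S|^{-1/2}+L^{\epsilon-1/2}\big)=O(L^{2\epsilon-1/2})$. We take it as $B_2$, and take the value at $(U',G')$ as $B_1$.

\emph{All of $\cH$.} A nonnegative vector with ordered entries $h_{(1)}\ge h_{(2)}\ge\cdots$ is a combination of the flat vectors on its level sets. The coefficients are nonnegative, with sum
\[
\sum_k(h_{(k)}-h_{(k+1)})\sqrt k=\sum_kh_{(k)}\big(\sqrt k-\sqrt{k-1}\big)\le\|h\|\sqrt{1+\log L}.
\]
Splitting a complex vector into four nonnegative parts proves the decomposition. The consequences follow because $\sqrt L\le d\le L$.
\end{proof}

\begin{lemma}\label{lem:gram}
Let $r\ge L^{1-\delta/4}$ and $\gamma=rd/(80L^2)$. With overwhelming probability, $\|B^\circ(h)\|_F\ge\gamma/2$ for all $h\in\cH$ with $|s(h)|^2\le L/10$.
\end{lemma}
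\begin{proof}
Let $\Gamma$ be the Gram matrix of the matrices $B^\circ(e_m)$, $m\ne0$, so that $h^*\Gamma h=\|B^\circ(h)\|_F^2$.

\emph{Fluctuations.} Put $Z(h)=KB^\circ(h)K^*$. If only $G$ varies, then
\[
(\dot\Gamma h)_m=\langle e_m\star\dot\Sigma,\,Z(h)\rangle+\langle Z(e_m),\,h\star\dot\Sigma\rangle .
\]
We sum the squared coefficients of $\dot\Sigma$ over $m$. The first term gives at most $\|Z(h)\|_F^2\prec d^2/L^2$, by Lemma~\ref{lem:split}. The second gives $\sum_{j,k}|h_{k-j}|^2\sum_m|Z(e_m)_{jk}|^2$. By the same lemma,
\[
\sum_{m\ne0}|Z(e_m)_{jk}|^2=\sup_{g\in\cH}|Z(g)_{jk}|^2\le P_{jj}P_{kk}\sup_{g\in\cH}\|B^\circ(g)\|^2\prec d^2/L^3 .
\]
Since $\sum_{j,k}|h_{k-j}|^2=L$, the second term also gives $O_\prec(d^2/L^2)$. Both bounds are uniform in $h$. The conditional form of~\eqref{poincare} yields
\begin{equation}\label{gramdev}
\big\|\Gamma-\EE[\Gamma\mid U]\big\|\prec d/L^{3/2}.
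\end{equation}

\emph{The conditional mean.} Given $U$, the covariance of $\Sigma_{jk}$ and $\Sigma_{j'k'}$ is $Q_{jj'}Q_{k'k}/L$. Let $H_{jk}=h_{k-j}$ and $\Lambda_{jk}=P_{kj}Q_{jk}$. Summing the conditional variances of the entries of $B(h)$ gives
\[
\EE[h^*\Gamma h\mid U]\ge\frac1L\sum_{j,j',k,k'}H_{jk}\ov{H_{j'k'}}\,\Lambda_{jj'}\Lambda_{kk'}=\frac1L\tr(\Lambda H\Lambda H^*).
\]
Now $\Lambda_{jk}=\delta_{jk}P_{jj}-|P_{jk}|^2$, so $\Lambda$ is the graph Laplacian with edge weights $|P_{jk}|^2$.

As $r,d\ge\sqrt L$, with overwhelming probability $P_{jj}Q_{jj}\ge rd/(2L^2)$ for all $j$. In a fixed row, the weights have the law of $P_{jj}Q_{jj}\,w_k/\sum_lw_l$, with independent standard exponential variables $w_k$. With overwhelming probability $\sum_lw_l\le2L$, and $w_k\ge1/10$ for at least $3L/4$ indices.

So the edges of weight at least $rd/(40L^3)$ form a graph of minimum degree at least $3L/4$. The Laplacian of its complement has norm at most $L/2$. The Laplacian of the complete graph is $L\Pi$, where $\Pi$ projects onto the vectors with sum zero. Therefore $\Lambda\succeq\gamma\Pi$, and for all $h\in\cH$,
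\[
\EE[h^*\Gamma h\mid U]\ge\frac{\gamma^2}L\|\Pi H\Pi\|_F^2=\gamma^2\Big(1-\frac{|s(h)|^2}L\Big).
\]
Finally, $\gamma^2\ge80^{-2}L^{\delta/2}\,d/L^{3/2}$, so the error~\eqref{gramdev} is $o(\gamma^2)$.
\end{proof}

\begin{lemma}\label{lem:nuclear}
With overwhelming probability, every symmetric $h\in\cH$ with $s(h)^2\le L/10$ satisfies
\[
\|B(h)\|_*+\rho\,|s(h)|\ge L^{\delta/10}\varphi .
\]
\end{lemma}
\begin{proof}
\emph{Case $r\ge L^{1-\delta/4}$.} Lemma~\ref{lem:split} gives
\[
\|B^\circ(h)\|_F^2\le\|B^\circ(h)\|_*\|B_1\|+\|B^\circ(h)\|_F\|B_2\|_F .
\]
Here $\|B_2\|_F=o(\gamma)$, while $\|B^\circ(h)\|_F\ge\gamma/2$ by Lemma~\ref{lem:gram}. Hence
\[
\|B^\circ(h)\|_*\ge\frac{\gamma^2}{8\|B_1\|}\ge L^{\delta/3}\sqrt{d/L}\ge L^{\delta/3}\varphi .
\]
It remains to note that $\|B^\circ(h)\|_*\le\|B(h)\|_*+\rho|s(h)|$.

\emph{Case $r<L^{1-\delta/4}$.} The matrix $X=h\star\Sigma$ is Hermitian, and $Q\preceq2\Sigma$. Thus
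\[
\|B(h)\|_F^2=\|PXP\|_F^2\ge\|X\|_F^2-2\|QX\|_F^2\ge\|X\|_F^2-4\tr(X^2\Sigma).
\]
For $m\ne0$, the sum $\sum_k|\Sigma_{k,k+m}|^2$ has mean $r/L$. Its variance is $O(r^2/L^3)$, since each term shares a row of $W$ with at most two others. So $\|X\|_F^2=(1+o(1))r/L$, uniformly in $h$.

Next, $\tr(X^2\Sigma)=\sum_{a,b}h_ah_b\beta_\Sigma(a,b)$. For proper pairs we use~\eqref{betaest}. For $b=-a\ne0$, \eqref{entries} gives $\beta_\Sigma(a,b)\prec r^2/L^2$. Since $(\sum_a|h_a|)^2\le L$, we obtain, uniformly in $h$,
\[
\tr(X^2\Sigma)=\frac{r\,s(h)^2}{L^2}+O_\prec\big((r/L)^{3/2}\big)\le\Big(\frac1{10}+o(1)\Big)\frac rL .
\]
As $\varphi=r/L$ in this case, $\|B(h)\|_*\ge\|B(h)\|_F\ge\frac12\sqrt{r/L}\ge\frac12L^{\delta/8}\varphi$.
\end{proof}

\begin{prop}\label{prop:sharp}
With overwhelming probability, no symmetric $h\in\cH$ satisfies both $B(h)\succeq-L^{-3}I$ and $s(h)\ge-L^{\delta/30}$.
\end{prop}
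\begin{proof}
For such an $h$, Lemma~\ref{lem:trace} gives
\[
\|B(h)\|_*\le\tr B(h)+2L^{-2}\le-\rho\,s(h)+L^{\delta/30}\varphi .
\]
By the lower bound on $s(h)$ and~\eqref{scales},
\[
\|B(h)\|_*+\rho\,|s(h)|\le L^{\delta/30}(\varphi+2\rho)\le5L^{\delta/30}\varphi .
\]
In particular $|s(h)|\le10L^{1/4+\delta/30}=o(\sqrt L)$. So Lemma~\ref{lem:nuclear} applies, and it contradicts the last display.
\end{proof}

\subsection{Completion of the proof}
\emph{Step 1.} Given row $j$ of $W$, say $w_j$, the entry $\Sigma_{jk}$ with $k\ne j$ has the law $\mathcal{CN}(0,\|w_j\|^2/L^2)$. Also $\Pr\{\|w_j\|<1/L\}\le L^{-2}$. Hence, with probability $1-O(1/L)$, all entries of $\Sigma$ have modulus at least $L^{-4}$, and $\|\Sigma\|\le9$.

Take $A=64$ and $\nu'=\eps L^{-30}$. By~\eqref{variance} and Chebyshev's inequality, with probability $1-O(1/L)$ all $O(L^3)$ nonzero entries of $M_2$ and $M_4$ are estimated to within $\nu'$. In~\eqref{march}, the magnitudes then have error $O(L^4\nu')$. The phase differences in $u_1$ have error $O(L^8\nu')$, and their sums have error $O(L^9\nu')$. For the other diagonals, the corresponding errors are $O(L^{17}\nu')$ and $O(L^{18}\nu')$. The rotation of the diagonal $L/2$ recovers it up to sign with an error of the same order. Thus, for some $c\in\cT$,
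\begin{equation}\label{step1}
\|\wt X-c\star\Sigma\|_F=O(L^{19}\nu')\le\nu .
\end{equation}

\emph{Step 2.} By Lemma~\ref{lem:init}, with overwhelming probability $\|\wt c-\chi c\|\le L^{\delta/30}-1$ for some character $\chi$. Replace $c$ by $\chi c$ and $\Sigma$ by $\chi^{-1}\star\Sigma$. This preserves~\eqref{step1}. It also preserves the conclusion of Proposition~\ref{prop:sharp}, because conjugation by $D$ commutes with $X\mapsto h\star X$. So we may assume that $\chi$ is trivial.

\emph{Step 3.} By~\eqref{step1}, the vector $\ov c$ is feasible in~\eqref{sdp}. Let $q$ be the computed point, and put $h_m=c_mq_m-1$. Then $h$ is symmetric and $h_0=0$. Since $|q_m|\le1$,
\begin{equation}\label{final}
\|q\star\wt X-\Sigma-h\star\Sigma\|_F\le\nu .
\end{equation}
Feasibility of $q$ and the identity $\Sigma K=0$ give $B(h)\succeq-2\nu I$. Comparing the values of the objective at $q$ and at $\ov c$ gives
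\[
-\nu\le\re\sum_m\wt c_m\ov{c_m}h_m\le s(h)+\|\wt c-c\|\,\|h\|.
\]
If $\|h\|\ge2L^3\nu$, then $h/\|h\|$ contradicts Proposition~\ref{prop:sharp}. Hence $\|h\|<2L^3\nu$, and~\eqref{final} gives
\[
\dist(\wt\Sigma,\Sigma)\le\nu+9\sqrt L\,\|h\|\le\eps .
\]

\emph{Running time.} The first two steps are explicit formulas. The feasible set of~\eqref{sdp} is convex and bounded. Since the diagonal entries of $\wt X$ are at least $L^{-4}/2$, it contains a ball of radius $L^{-O(1)}$ about $e_0$, within the affine space defined by the equality constraints. The ellipsoid method~\cite{GLS} therefore finds $q$ in time polynomial in $L$ and $\log(1/\nu)$.\qed
\end{appendices}

\end{document}
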